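\documentclass[prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\q}{\bm q}
\newcommand{\w}{\omega}
\allowdisplaybreaks

\begin{document}
\title{Three-Loop Representation of the Pion-Nucleon Sigma Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nucleon mass and the pion-nucleon sigma term are derived in two-flavor baryon chiral perturbation theory at $\mathcal O(p^7)$, the leading three-loop order, in terms of the physical pion mass and pion-nucleon coupling. All logarithms, higher-order low-energy constants and recoil corrections of this order are contained in a single one-pion term. The rest is a three-pion contribution that depends only on $g_A$ and $F_\pi$, and we obtain it in closed form. At the physical point it contributes between $-6.5$ and $-9$~MeV to the sigma term. This is more than ten times the truncation error assigned to the recent two-loop extraction from lattice QCD, and it overtakes the leading one-loop term at a pion mass of about 180~MeV.
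\end{abstract}
\maketitle

{\it Introduction---}The response of the nucleon mass to the average light-quark mass $\hat m$ is measured by the pion-nucleon sigma term,
\begin{equation}
\sigma_{\pi N}=\hat m\frac{\partial m_N}{\partial\hat m}=M^2\frac{\partial m_N}{\partial M^2}\,,\label{FH}
\end{equation}
where $M^2\propto\hat m$ is the squared pion mass at leading order. Roy-Steiner equations for $\pi N$ scattering give $59.1(3.5)$~MeV~\cite{RS}, whereas the lattice QCD calculation of Ref.~\cite{Mainz} gives $43.7(3.6)$~MeV. Liang {\it et al.}~\cite{Liang} extrapolated the same lattice data with baryon chiral perturbation theory (BChPT) at $\mathcal O(p^5)$, the leading two-loop order. They found $55.9(2.5)$~MeV, including an estimated truncation error of $0.6$~MeV. Their representation has since been put in analytic form~\cite{Chen26}.

Such an extrapolation depends on the omitted orders being small, and these are only partly known. The nucleon mass has been calculated through $\mathcal O(p^6)$~\cite{Schindler,Chen24}. At $\mathcal O(p^7)$ only the leading logarithm is available, from the work of Bijnens and Vladimirov~\cite{BV}. One argument for rapid convergence is due to McGovern and Birse~\cite{MB}. They showed that the fifth order reduces to a tiny recoil correction once the third order is written with the physical pion mass and $\pi N$ coupling. This followed from the vanishing of one integral in four dimensions, which they regarded as accidental.

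In this Letter, we show that this cancellation holds for two-loop graphs at every odd chiral order, and that it fails at three loops. We calculate the surviving term exactly, which extends the McGovern-Birse relation to $\mathcal O(p^7)$. To our knowledge, this is the first three-loop result for the nucleon mass beyond leading logarithms.

{\it Pion-nucleon sigma term at leading three-loop order---}We work in the isospin limit. Let $g$ and $F$ be the axial coupling and the pion decay constant in the chiral limit. Let $M_\pi$, $m_N$ and $f=g_{\pi N}/(2m_N)$ be the physical quantities at the given quark mass, with $g_{\pi N}$ defined by the nucleon pole of the $\pi N$ amplitude. Our result is
\begin{equation}
m_N=m_{\rm even}+m_{1\pi}+m_{3\pi}+\mathcal O(p^8)\,,\label{main}
\end{equation}
where
\begin{align}
m_{1\pi}&=-\frac{3f^2M_\pi^3}{8\pi}\sqrt{1-\frac{M_\pi^2}{4m_N^2}}\,,\label{m1}\\
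m_{3\pi}&=\frac{M_\pi^7}{(16\pi)^3F^6}\left(p_1g^2+p_2g^4+p_3g^6\right).\label{m3}
\end{align}
The part $m_{\rm even}$ contains only the powers $M_\pi^0,M_\pi^2,M_\pi^4,M_\pi^6$, multiplied by logarithms. It is therefore fixed by matching to Refs.~\cite{Schindler,Chen24}. The new coefficients are
\begin{align}
p_1&=\tfrac{63}{100}A+\tfrac{1809}{56}B\simeq4.216\,,\notag\\
p_2&=-\tfrac{82}{15}A+\tfrac{20}{7}B-\tfrac{386+178\ln2}{105}\simeq-9.429\,,\label{p}\\
p_3&=-16-\tfrac{1096}{75}A-\tfrac{800}{7}B\simeq-42.017\,,\notag
\end{align}
with
\begin{equation}
A=\frac{3\cdot2^{1/3}\,\Gamma(\frac13)^6}{16\pi^4}\simeq0.896441\,,\qquad B=\frac1{\pi^2A}\,.
\end{equation}
The derivation, given in the Supplementary Material, uses the heavy-baryon formulation~\cite{BKM}. Since Eq.~\eqref{main} relates observables, it holds for the chiral expansion in any renormalization scheme.

The structure of Eq.~\eqref{main} has a simple origin. At odd chiral order a loop integrand changes sign when all pion energies are reversed. The integral then reduces to configurations in which a group of pions carries zero total energy. A single pion gives $m_{1\pi}$. For two pions, the two phase-space factors $\sqrt{M_\pi^2-\w^2}$ multiply to a polynomial and the integral vanishes. Three pions first occur at three loops, where no such cancellation takes place.

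The sigma term follows from Eq.~\eqref{FH},
\begin{equation}
\sigma_{\pi N}=M^2\frac{\partial(m_{\rm even}+m_{1\pi})}{\partial M^2}+\sigma_{3\pi}+\mathcal O(p^8)\,,\label{sigma}
\end{equation}
with $\sigma_{3\pi}=\frac72m_{3\pi}$. To isolate its seventh order, write
\begin{align}
m_{1\pi}&=-\frac{3g^2M^3}{32\pi F^2}\,(1+b_2+b_3+b_4+\cdots)\,,\notag\\
b_4&=b_{42}L^2+b_{41}\xi L+b_{40}\xi^2\,,
\end{align}
where $b_n=\mathcal O(M^n)$, $\xi=M^2/(4\pi F)^2$ and $L=\xi\ln(\mu^2/M^2)$. Then
\begin{equation}
\sigma^{(7)}_{\pi N}=\sigma_{3\pi}-\frac{3g^2M^3}{32\pi F^2}\left(\tfrac72b_4-2b_{42}\xi L-b_{41}\xi^2\right).
\end{equation}
Our integrands give
\begin{equation}
b_{42}=12g^4-\tfrac{35}{6}g^2+\tfrac{443}{96}\,.\label{b42}
\end{equation}
All three terms of $-\frac32g^2b_{42}$ agree with the coefficient $k_7$ of Ref.~\cite{BV}, obtained there from the renormalization group. The coefficients $b_{41}$ and $b_{40}$ are fixed by the quark mass dependence of $f$, $M_\pi$ and $m_N$ at no more than two loops, and $b_{40}$ contains a new low-energy constant (LEC). We leave them inside these observables and do not evaluate them separately.

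{\it Pion mass dependence---}We compare $\sigma_{3\pi}$ with the leading one-loop term, $\sigma^{(3)}=-9g^2M_\pi^3/(64\pi F^2)$. For the values $g=1.13$ and $F=86.7$~MeV quoted in Ref.~\cite{Liang},
\begin{equation}
\sigma^{(3)}=-20.7\,z^3~{\rm MeV},\qquad\sigma_{3\pi}=-6.5\,z^7~{\rm MeV},
\end{equation}
where $z=M_\pi/(139.57~{\rm MeV})$. The choice $g=1.27$ and $F=92.2$~MeV, which changes $\sigma_{3\pi}$ only at higher order, gives $-23.1$ and $-9.0$~MeV at $z=1$. The two terms become equal at $M_\pi=186$ and $177$~MeV, respectively. About 90\% of $\sigma_{3\pi}$ comes from the $g^6$ term, which describes three $P$-wave pions that do not interact with each other.

The fit of Ref.~\cite{Liang} uses pion masses from 154 to 352~MeV. Over most of this interval the omitted term $\sigma_{3\pi}$ is larger than the leading loop, and at the physical point it is more than ten times the quoted truncation error. An error of $0.6$~MeV thus requires cancellations that the two-loop calculation does not establish.

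The term $\sigma_{3\pi}$ should not simply be added to $55.9$~MeV. A new fit would move the LECs, and $\sigma_{3\pi}$ may be compensated by the even orders or by $b_4$. Compensation by $b_4$ alone needs $b_4\approx-0.14$ at the physical point for the first parameter set, which can be tested through the quark mass dependence of $g_{\pi N}$. We have not refitted the lattice data and quote no new central value.

{\it Conclusion---}We have extended the chiral representation of the nucleon mass and the sigma term to the leading three-loop order. Through $\mathcal O(p^7)$, the odd powers of the pion mass are given by the one-pion term with physical parameters and by the three-pion term of Eqs.~\eqref{m3} and~\eqref{p}, which has no free constant. The small fifth-order correction of Ref.~\cite{MB} is a consequence of two-pion kinematics and does not imply small higher orders. The size of the three-pion term favors determinations of $\sigma_{\pi N}$ made directly at the physical pion mass, such as Ref.~\cite{ETM}.

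\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section{Supplementary Material}

We first identify $m_{1\pi}$ and treat all one- and two-loop graphs. We then list the three-loop graphs, evaluate $p_3$, $p_1$ and $p_2$ in turn, and close with checks. We use dimensional regularization with $d=4-2\epsilon$ and put the physical mass in the pion propagators. Powers of $M_\pi$ and $F$ are mostly suppressed. A power-divergent integral at $d=4$ stands for its finite part, the constant term of its expansion in the cutoff. This equals the dimensionally regularized value when there is no logarithmic divergence.

\subsection{One- and two-loop graphs}

Tadpoles are even in $M_\pi$ and will be counted as part of the couplings. Through one loop the pion self-energy is a polynomial in the momentum. It only rescales the propagator, up to terms that give scaleless integrals. Below three loops, every remaining pion line therefore joins two points of the nucleon line. In time-ordered perturbation theory such graphs contribute to the mass as
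\begin{equation}
E=\int\prod_j d\rho_S(\w_j)\,R(\w)=\int_{{\rm Re}\,\w_j=\delta_j}\prod_j\frac{d\w_j}{2\pi i}\,G(\w_j)\,R(\w)\,,\qquad d\rho_S=\frac{d^{d-1}q}{(2\pi)^{d-1}2\w}\,,\label{topt}
\end{equation}
with $0<\delta_j<1$ and
\begin{equation}
G(\w)=\int\frac{2\w'\,d\rho_S(\w')}{\w'^2-\w^2}=\frac{\Gamma(\epsilon-\frac12)}{(4\pi)^{3/2-\epsilon}}(1-\w^2)^{1/2-\epsilon}\ \longrightarrow\ -\frac{\sqrt{1-\w^2}}{4\pi}\,.
\end{equation}
The two forms agree on closing the contours to the right. After averaging over angles and setting $\q_j^2=\w_j^2-M_\pi^2$, the function $R$ is rational. Its denominators are the energies $\w_j$ and their sums $\w_{12}=\w_1+\w_2$, etc. The products that arise from iterating the nucleon pole condition have the same form. Since $M_\pi$ enters $R$ through $M_\pi^2$, power counting gives $R(-\w)=(-1)^nR(\w)$ at $\mathcal O(p^n)$.

We define the {\it pole part} of $E$ as $\sum_j\frac12{\rm Res}_{\w_j=0}\,G(\w_j)R$, integrated over the other lines. The {\it remainder} is $E$ minus its pole part. Fixing one line in all possible ways and summing over graphs gives the part of the forward $\pi N$ amplitude in which emission precedes absorption, as in the derivation of L\"uscher's mass-shift formula~\cite{Luscher}. Its only singularity near $\w=0$ is the nucleon pole
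\begin{equation}
\frac{3f^2M_\pi^2}{\w-M_\pi^2/(2m_N)}\,.
\end{equation}
The heavy-baryon expansion turns this into multiple poles at $\w=0$ and leaves the contour integral around them unchanged. The pole parts thus add up to $\frac32f^2M_\pi^2\,G\big(M_\pi^2/2m_N\big)=m_{1\pi}$. For graphs with $\pi\pi$ vertices, the pole part is likewise defined by the contribution to this residue. It remains to find the remainders at odd order.

For odd $R$, reversing all $\w_j$ in Eq.~\eqref{topt} gives $E(\delta)=-E(-\delta)$. Hence $2E$ is the sum of the residues crossed when the contours move from $\delta$ to $-\delta$. At one loop this says that the remainder vanishes. At two loops we move $\w_1$ through the poles at $\w_1=0$ and $\w_{12}=0$, and then $\w_2$ through $\w_2=0$. The first and last residues make up the pole part. For the last one, the residue is even in $\w_1$, so the $\w_1$ contour can be reflected back. Therefore
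\begin{equation}
E_{\rm rem}=\frac12\int\frac{d\w_2}{2\pi i}\ \underset{\w_1=-\w_2}{\rm Res}\ G(\w_1)G(\w_2)R\,.\label{two}
\end{equation}
With the tree-level mass terms absorbed in the nucleon mass, a pole of order $r+1$ at $\w_{12}=0$ needs $r$ recoil insertions, each proportional to $(\q_1+\q_2)^2$. After angular averaging they supply factors $(1-\w_1^2)^a(1-\w_2^2)^b$ with $a+b\ge r$. These compensate the $r$ derivatives in the residue, so no poles arise at $\w_2=\pm1$. The integrand is thus $(1-\w_2^2)^{-2\epsilon}$ times an even Laurent polynomial. Each of its terms gives, with $\w_2=i\nu$ and integer $n$,
\begin{equation}
\int_{-\infty}^\infty d\nu\,(\nu-i0)^{2n}(1+\nu^2)^{-2\epsilon}=\frac{\Gamma(n+\frac12)\Gamma(2\epsilon-n-\frac12)}{\Gamma(2\epsilon)}=\mathcal O(\epsilon)\,.\label{zero}
\end{equation}
{\it Two-loop graphs with finite couplings have no remainder at any odd order.} At $\mathcal O(p^5)$ this is the result of Ref.~\cite{MB}. At $\mathcal O(p^7)$ it removes all renormalized higher-order LECs and all recoil corrections from the remainder.

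\subsection{Three-loop graphs}

At $\mathcal O(p^7)$ three-loop graphs contain only leading vertices. We use Euclidean time, the parametrization $U=\sqrt{1-\bm\pi^2}+i\bm\tau\cdot\bm\pi$, and $\lambda=g/2$. For a long time interval $\mathcal T$, the mass shift follows from $e^{-E\mathcal T}\sim\av{{\rm tr}\,{\rm T}e^{-\int V dt}\,e^{-S_4}}$, with ${\rm tr}\,1=1$. The vertices are
\begin{equation}
V_1=\lambda\,\bm\sigma\!\cdot\!\nabla(\bm\tau\!\cdot\!\bm\pi),\quad V_2=\frac i4\bm\tau\!\cdot\!(\bm\pi\times\dot{\bm\pi}),\quad V_3=\frac\lambda4(\bm\tau\!\cdot\!\bm\pi)\,\bm\sigma\!\cdot\!\nabla\bm\pi^2,\quad S_4=\frac18\int\bm\pi^2(M_\pi^2-\partial^2)\bm\pi^2 .
\end{equation}
Vertices with more pions contribute only through tadpoles. On the nucleon line $\nabla\bm\pi$ does not contract with $\bm\pi$ or $\dot{\bm\pi}$. The graphs without tadpoles are then:
\begin{itemize}
\item with no $S_4$: $V_1^6$, $V_1^2V_2^2$, $V_2^3$, $V_3^2$ and $V_1V_2V_3$;
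\item with one $S_4$: $V_1^4$, $V_1^2V_2$, $V_2^2$ and $V_1V_3$;
\item with two $S_4$: $V_1^2$ with a sunset inserted in the pion line.
\end{itemize}

Some of these contain {\it two-pion terms}, in which a pair of pions has zero total energy. Two-loop graphs with a counterterm or a tadpole also leave such terms, because a pole $1/\epsilon$ multiplies Eq.~\eqref{zero}. Taking the residue at $\w_{12}=0$ commutes with the large-momentum expansion of the third loop. The counterterms therefore just renormalize that loop, after which we can set $d=4$. The last integration is done with
\begin{equation}
\int_0^\infty dt\,\varphi(t)=0\quad\text{if $\varphi$ is even and a finite sum of terms $t^je^{nt}$ with $n$ odd.}\label{lemma}
\end{equation}
Indeed, $\varphi$ has an odd primitive of the same form, whose expansion in a cutoff on $\sinh t$ or $\cosh t$ has no constant term.

The graph $V_2^3$ has $R\propto(\w_1-\w_3)(\w_2-\w_3)\w_{12}/(\w_{13}\w_{23})$ and no pole part. The integrals over $\w_1$ and $\w_2$ give a polynomial in $\w_3=\cosh t$ and $t\sinh t$ of odd degree in each term, and $d\rho_S\propto\sinh^2t\,dt$. It vanishes by Eq.~\eqref{lemma}.

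The two-pion terms of the graphs with one $S_4$, including all of $V_2^2S_4$, are integrals over $\q$ of two pion bubbles with momentum $(0,\q)$. A principal value $1/\nu$ in a bubble survives only if the numerator cancels it. For $|\q|=2\sinh t$ the bubbles are built from $\q$, the transverse projector and $t\coth t$. The integrand is $\cosh t$ times a polynomial in $\sinh^2t$, $t\sinh t\cosh t$ and $t^2\cosh^2t$, so these terms vanish too. In particular, $m_{3\pi}$ has no term of order $g^0$.

The other graphs lead to the Bessel moments
\begin{equation}
I_b^n=\frac4{\pi^3}\int_0^\infty dt\,t^nK_0^{3-b}(t)K_1^b(t)\quad(n+b\text{ even}),\qquad(n-b)I_b^{n-1}=(3-b)I_{b+1}^n+b\,I_{b-1}^n\,.
\end{equation}
The recursion is an integration by parts. We take the values $I_0^0=A$ and $I_0^2=A/9-2B/3$ from Sec.~3.3 of Ref.~\cite{BBBG}, where they are proved. The recursion then gives
\begin{gather}
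I_2^0=-I_3^{-1}=B-\tfrac13A,\qquad I_0^{-2}=-3I_1^{-1}=A+6B,\qquad I_2^{-2}=-\tfrac53I_3^{-3}=\tfrac19A+\tfrac53B,\notag\\
I_1^{-3}=-\tfrac{11}{27}A-\tfrac{28}9B,\qquad I_2^{-4}=-\tfrac73I_3^{-5}=\tfrac{119}{675}A+\tfrac{13}9B\,.\label{bessel}
\end{gather}

\subsection{Terms of order $g^6$}

In $V_1^6$ each line carries $(\lambda^2/12\pi)\,d\rho$, where $d\rho=(\w^2-1)^{3/2}d\w/\pi$. For this measure $G$ is replaced by $(1-\w^2)^{3/2}$, and the one-loop rule gives $\int d\rho/\w=\frac12$ and $\int d\rho/\w^3=-\frac34$.

Each line also carries one of the nine matrices $\sigma_i\tau_a$, which square to one. Two of them anticommute when exactly one index agrees, and commute otherwise. A crossing of two lines thus has the weight $1-2n$, with $n=1$ for anticommuting matrices and $n=0$ otherwise. The logarithm of the sum over graphs is the sum over clusters connected by the bonds $-2n$, a simple case of non-Abelian exponentiation~\cite{webs}. For three lines there are $9\cdot4\cdot4=144$ assignments for a chain of two bonds and $9\cdot4\cdot1=36$ for a triangle. The weights are $\frac12(-2)^2\,144=288$ and $\frac16(-2)^3\,36=-48$, so that
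\begin{gather}
E=-\Big(\frac{\lambda^2}{12\pi}\Big)^3\int d\rho_1d\rho_2d\rho_3\,(288R_c-48R_t)\,,\label{g6}\\
R_c=\frac4{\w_1^2\w_3^2}\Big(\frac1{\w_2}-\frac1{\w_{12}}-\frac1{\w_{23}}+\frac1{\w_{123}}\Big),\qquad R_t=\frac6{\w_1\w_{12}\w_{123}\w_{23}\w_3}\,.\notag
\end{gather}
In $R_c$ we used that a line crossing a given line of duration $t$ contributes $2(1-e^{-\w t})/\w^2$. After symmetrization in the three energies, $R_t$ equals
\begin{equation}
\frac6{\w_1^2\w_3^2\w_{123}}-\frac6{\w_1\w_2\w_3\w_{13}\w_{23}}-\frac6{\w_1^2\w_3^2\w_2}+\frac{12}{\w_1^2\w_2\w_3\w_{23}}\,.
\end{equation}
Terms in which $\int d\rho/\w^2$ factors out are lower-loop graphs with a renormalized coupling and have no remainder. Let $r_1$ and $r_2$ be the remainders of $1/(\w_1^2\w_3^2\w_{123})$ and $1/(\w_1\w_2\w_3\w_{13}\w_{23})$. Then
\begin{equation}
p_3=-\tfrac1{27}(864\,r_1+288\,r_2)\,.\label{p3}
\end{equation}

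For $r_1$, define $\kappa(t)=\int_0^tK_0$ and $w=K_1/t-K_0+tK_1$. We have
\begin{equation}
D(t)=\int d\rho\,e^{-\w t}=\frac{3K_2}{\pi t^2}\,,\qquad\eta(t)=\int d\rho\,\frac{e^{-\w t}}{\w^2}=\frac{t\kappa+w}\pi-\frac t2\,.
\end{equation}
The full integral is $\int_0^\infty D\eta^2dt$ and its pole part is $-\int_0^\infty tD\eta\,dt$. Hence
\begin{equation}
r_1=\int_0^\infty dt\,D\left[\frac{(t\kappa+w)^2}{\pi^2}-\frac{t^2}4\right].
\end{equation}
Only even powers of $t$, times logarithms, occur at small $t$, so there is no logarithmic divergence. The last term gives $\frac38$. The terms containing $\kappa$ are integrated by parts, using $\kappa(\infty)=\pi/2$ and
\begin{equation}
K_2=-2K_1'-K_0\,,\qquad\frac{K_2w}t=\Big(K_0^2-\frac32K_1^2+\frac{K_0K_1}t-\frac{K_1^2}{2t^2}\Big)'.
\end{equation}
With Eq.~\eqref{bessel} they give $-\frac18-\frac16A+\frac{13}2B$, while the $w^2$ term gives $\frac{187}{300}A-\frac{41}{14}B$. Thus $r_1=\frac14+\frac{137}{300}A+\frac{25}7B$.

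For $r_2$, let $h(\w)=\int d\rho(\w')/(\w'+\w)$. The full integral is $\int d\rho\,(h-\frac12)^2/\w^3$ and its pole part is $\frac12h'(0)^2-\int d\rho\,(h-\frac12)/\w^3$, so
\begin{equation}
r_2=\int d\rho\,\frac{h^2-\frac14}{\w^3}-\frac12h'(0)^2\,.
\end{equation}
At $\w=\cosh t$ one has $h=t\sinh^3t/\pi$ plus an odd polynomial in $\w$. After renormalization the polynomial acts as a finite coupling in a lower-loop graph and can be dropped. Then $h'(0)=-1/\pi$. By Eq.~\eqref{lemma},
\begin{equation}
\int d\rho\,\frac{h^2}{\w^3}=\frac1{\pi^3}\int_0^\infty dt\,t^2\Big(\frac5{\cosh t}-\frac1{\cosh^3t}\Big)=\frac9{16}+\frac1{2\pi^2}\,.
\end{equation}
Hence $r_2=\frac9{16}+\frac3{16}=\frac34$, and Eq.~\eqref{p3} gives the value of $p_3$ in Eq.~\eqref{p}.

\subsection{Three-pion moments}

For Euclidean momenta $k_j=(\nu_j,\q_j)$ with sum $Q=(0,\q)$, define
\begin{equation}
[N]=\int\prod_{j=1}^3\frac{d^dk_j}{(2\pi)^d(k_j^2+M_\pi^2)}\ 2\pi\delta(\nu_1+\nu_2+\nu_3)\,N\,.
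\end{equation}
If $N$ contains a pion pole $(\q^2+M_\pi^2)^{-n}$, the pole part is understood to be removed. This amounts to subtracting the first $n$ Taylor terms of the two-loop subintegral at $\q^2=-M_\pi^2$, which renormalize $f$ and the pion mass.

We use the three-pion spectral representation, as in Ref.~\cite{Kaiser}. The integral does not depend on the time direction, so we average $N$ over the time directions orthogonal to $Q$ and call the result $\bar N$. Its nucleon denominators depend only on the components $l_j$ of $k_j$ transverse to $Q$. Integrating over the longitudinal components gives a dispersion integral in $\q^2$ with three on-shell pions. Polynomials in $\q^2$, which contain all subdivergences, drop out of the last integration. The subtraction leaves the pion pole evaluated at the three-pion mass.

From now on momenta in $N$ are measured in units of $iM_\pi$, so that $k_j^2=1$. We set
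\begin{equation}
y=Q^2,\quad u=y-1,\quad s_j=(Q-k_j)^2,\quad x_j=Q\!\cdot\!k_j=\frac{y+1-s_j}2,\quad\Lambda_j=4(y-x_j^2),\quad\Delta=s_1s_2s_3-u^2,
\end{equation}
with $s_1+s_2+s_3=y+3$. The phase space is proportional to $y^{1-d/2}\Delta^{-\epsilon}ds_1ds_2$, and the $\q$ integral supplies $y^{(d-3)/2}$. For $N$ of mass dimension two we can therefore write
\begin{equation}
[N]=\frac{8\av N}{(16\pi)^3}\,,\qquad\av N=C\int_{s_j\ge4,\ \Delta\ge0}d^3s\ y^{-1/2}\Delta^{-\epsilon}\,\bar N\,,
\end{equation}
with a constant $C$. For the rational functions $\bar N$ used below, the $y$ integrand expands at infinity in half-integer powers times logarithms, so these moments are finite at $d=4$.

Two moments follow directly from the time representation. There the $S$- and $P$-wave propagators are $K_1/(4\pi^2t)$ and $\delta_{ij}K_2/(4\pi^2t^2)$, and
\begin{equation}
\av1=-4I_3^{-3}=\tfrac4{15}A+4B\,,\qquad\av y=36\,(I_2^{-4}+2I_3^{-5})=\tfrac{68}{75}A+\tfrac{52}7B\,.\label{mom}
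\end{equation}

Let $s,x,\Lambda$ without an index refer to pion 1. The average over time directions turns $\nu_2/\nu_1$ into $l_1\!\cdot l_2/l_1^2$ and $1/\nu_1^2$ into $-1/l_1^2=-4y/\Lambda$. Also, $k_2-k_3$ is isotropic in the rest frame of the pair and has square $4-s$. At fixed $y$ and $s$ this gives
\begin{equation}
\frac{\nu_2}{\nu_1}\to-\frac12\,,\qquad(x_2-x_3)\frac{\nu_2}{\nu_1}\to\frac{(4-s)(u+s)}{12s}\,,\qquad\frac{\nu_2^2}{\nu_1^2}\to\frac14-\frac{4-s}{12}\Big(\frac{4y}\Lambda+\frac1s\Big).\label{rules}
\end{equation}
At fixed $y$, symmetry gives $x\to y/3$. Since the directions of the $\q_j$ are independent, we also have $\av{\nu_j^2}=\av{1-y/3}$.

Two integrations by parts reduce all moments to Eq.~\eqref{mom}. Let $\partial=\partial_y-1/(2y)$, taken at fixed $s$. The first uses that the phase-space weight at fixed $s$ is proportional to $\sqrt{-\Lambda}$. The second uses the vector field
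\begin{equation}
W=s_1(s_1-4)\partial_{s_1}-s_2(s_2-4)\partial_{s_2}+s_3\zeta\,\partial_{s_3}\,,\qquad\zeta=s_1-s_2\,.
\end{equation}
It obeys $Wu=\zeta u$, $W\Delta=2\zeta\Delta$ and ${\rm div}\,W=3\zeta$, and so is tangent to the boundary. For functions $\psi(y)$ we obtain
\begin{equation}
\av{\partial\varphi(y,s)}=2\av{(x-1)\varphi(y,s)/\Lambda},\qquad\av{\psi\,W\varphi+\zeta(3\psi+u\,\partial\psi)\varphi}=0\,.
\end{equation}
Taking $\varphi=\psi,\ x\psi,\ \Lambda\psi,\ \Lambda\psi/s$ in the first identity and $\varphi=s,\ 1/s$ in the second gives
\begin{gather}
\av{\frac{(x-1)\psi}\Lambda}=\frac12\av{\partial\psi},\qquad\av{\frac{(y-x)\psi}\Lambda}=\av{\frac\psi2+\frac{y\,\partial\psi}6},\qquad\av{\Lambda\,\partial\psi}=2\av{(y-3)\psi},\label{ibp1}\\
24\av{x^2\psi}=\av{u\big[y(y-9)\psi'+\tfrac32(5y-9)\psi\big]},\qquad\av{\frac{\partial(u\psi)}s}=\av{\psi+\frac{y-3}3\partial\psi}.\label{ibp2}
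\end{gather}
Eliminating $x^2=y-\Lambda/4$ between the third and fourth relations yields
\begin{equation}
\av{yu(y-9)\psi''+(7y^2-40y+9)\psi'+\Big(\frac{35y}4-\frac{37}2-\frac9{4y}\Big)\psi}=0\,.
\end{equation}
On powers of $y$ this is the known moment recursion of a three-step random walk in four dimensions~\cite{BSV}. The choices $\psi=1,\,1/u,\,1/u^2$ give
\begin{equation}
\av{1/y}=\tfrac43A-4B\,,\qquad\av{1/u^2}=-\tfrac12A-\tfrac34B\,,\qquad\av{1/u}=\tfrac23A-\tfrac72B\,.
\end{equation}
Next we use the last relation of Eq.~\eqref{ibp2} with $\psi=y/u$ and $\psi=y$, and Eq.~\eqref{ibp1} with $u(4-s)=(y+3)(x-1)+(5-y)(y-x)$. This gives
\begin{equation}
\av{\frac1s}=\tfrac{10}9A-\tfrac43B\,,\qquad\av{\frac{y+1}s}=\tfrac{472}{225}A+\tfrac83B\,,\qquad\av{\frac{(4-s)y}\Lambda}=\tfrac{296}{225}A+\tfrac{16}3B\,.
\end{equation}
Finally, Eq.~\eqref{rules} and $s_3-1=x_1+x_2-x_3$ lead to
\begin{equation}
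\av{\frac{\nu_2^2}{\nu_1^2}}=-\tfrac{18}{25}A\,,\qquad Z\equiv\av{\frac{2x_1(s_3-1)}u\frac{\nu_2}{\nu_1}}=\av{\frac{y+1}{3s}-\frac{u+3}9+\frac{1-6x^2}{9u}}=\tfrac{77}{225}A-\tfrac76B\,.\label{Z}
\end{equation}

\subsection{Terms of order $g^2$}

In $V_1^2V_2^2$ the two $S$-wave pions act as one line of energy $\w_{12}$ and weight $(\w_1-\w_2)^2/16$, carrying a matrix $\tau_c$. There are 18 anticommuting pairs $(\tau_c,\sigma_i\tau_a)$, so the cluster expansion gives
\begin{equation}
E=\frac{9g^2}8\int d\rho_S(\w_1)\,d\rho_S(\w_2)\,\frac{d\rho(\w_3)}{12\pi}\ \frac{(\w_1-\w_2)^2}{\w_{12}\,\w_3\,\w_{123}}\,.\label{WT}
\end{equation}
We apply the contour argument of Eq.~\eqref{two} to these two lines. The residue at $\w_3=0$ is the pole part. The residue at $\w_{12}=0$ is Eq.~\eqref{zero} times a renormalized loop, and vanishes. The residue at $\w_{123}=0$ gives $E_{\rm rem}=-\frac3{16}g^2[\q_3^2(\nu_1-\nu_2)^2/\nu_3^2]$.

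Let $e_{ij}={\rm sgn}(t_i-t_j)$. In $V_1^2V_2S_4$ the time-ordered isospin trace is proportional to $e_{12}+e_{23}+e_{31}$. One of these terms is a two-pion term, and in the other two a $V_1$ leg is static. In both graphs the vertices $V_1$ and $V_2$ thus enter through the three-pion operator $[\partial_t^{-1}V_1,V_2]$. The other graphs of this order are two-point functions of this operator, $V_3$ and $V_1$. Their sum is a square,
\begin{equation}
E_{\rm rem}=-\frac12\,\frac1{3!}\Big[\sum_{abc}{\rm tr}\,|\mathcal M^{abc}|^2\Big],\qquad\mathcal M^{abc}=-i\lambda\,\bm\sigma\cdot\big(\delta^{bc}\tau^a\bm a_1+\delta^{ac}\tau^b\bm a_2+\delta^{ab}\tau^c\bm a_3\big).
\end{equation}
The vector $\bm a_3$ receives $-(\q_1+\q_2)/2$ from $V_3$, $\q_1(\nu_2-\nu_3)/(2\nu_1)+(1\leftrightarrow2)$ from the commutator, and $\q(s_3-1)/u$ from $V_1S_4$. Hence
\begin{equation}
\bm a_3=\q_1\frac{\nu_2}{\nu_1}+\q_2\frac{\nu_1}{\nu_2}+\q\,\frac{s_3-1}u\,,\qquad\bm a_1+\bm a_2+\bm a_3=\frac\q u\,.
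\end{equation}
The isospin sum is $\lambda^2[6\sum_j\bm a_j^2+3(\sum_j\bm a_j)^2]$. Using $s_3-1=y-2x_3$ and Eq.~\eqref{ibp2} for the squared pion pole, we find
\begin{equation}
-p_1=\av{3\bm a_3^2+\frac y{2u^2}}=6\av{\frac{\nu_2^2}{\nu_1^2}}-\av{6-2y}+6Z+\av{\frac{9y}4-2+\frac5u+\frac7{u^2}}+\av{\frac y{2u^2}}=-\tfrac{63}{100}A-\tfrac{1809}{56}B\,.
\end{equation}

\subsection{Terms of order $g^4$}

Only $V_1^4S_4$ contributes. For the time ordering $(1234)$ the spin and isospin traces are
\begin{equation}
T=(12)(34)-(13)(24)+(14)(23)\,,\qquad Y=9\Gamma_{12}+9\Gamma_{14}-3\Gamma_{13}\,,
\end{equation}
where $(ij)=\q_i\!\cdot\!\q_j$ and $\Gamma_{ij}=(k_i+k_j)^2+M_\pi^2$. Both are invariant under the eight symmetries of a square. The graph is therefore $\lambda^4/8$ times the integral of $TY\chi$ with four propagators, where $\chi=(1-e_{12}e_{23}e_{34}e_{41})/2$ selects the eight equivalent orderings. The four signs cannot all be equal, which implies
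\begin{equation}
\chi=\sum_{i=1}^4\chi_i-1+\frac{e_{12}e_{34}+e_{23}e_{41}}2\,,\qquad\chi_4=\frac{1+e_{12}e_{23}}2\quad\text{and cyclic.}
\end{equation}
The last fraction in $\chi$ gives two-pion terms, which vanish. The function $\chi_i$ is the mean of $\chi$ over $t_i=\pm\infty$. It makes leg $i$ static, and its value with that leg on shell is the pole part. The Fourier transform of $\chi_4$ is $2\pi\delta(\nu_4)\,2\mathcal K$, with $\mathcal K={\rm Re}\,[(\nu_1+i0)(\nu_3-i0)]^{-1}$. Thus
\begin{equation}
E_{\rm rem}=\lambda^4\Big[\frac{\mathcal K\,TY}{\q^2+M_\pi^2}\Big]-\frac{\lambda^4}8S_+\,,\label{g4}
\end{equation}
where $S_+$ is the integral of $TY$ with four static propagators. The first term contributes $\frac12\av{\mathcal KTY/u}$ to $p_2$.

On the three-pion cut, $Y=3(3y+4-4s_2)$ and $T=T_0+T_1$, with
\begin{equation}
T_0=\frac{y+1-s_1s_3}2\,,\qquad\mathcal KT_1=x_1\frac{\nu_2}{\nu_1}+x_3\frac{\nu_2}{\nu_3}-x_2\,.
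\end{equation}
Equations~\eqref{rules} and~\eqref{Z} give $\av{\mathcal KT_1Y/u}=12Z-2\av{y^2/u}$. Since $\mathcal K$ is symmetric under $1\leftrightarrow3$, we may replace
\begin{equation}
T_0Y\to N_{\rm sym}+4(y+1)\zeta-(3y+4)s_3\zeta\,,\label{split}
\end{equation}
where $N_{\rm sym}$ is the average of $T_0Y$ over permutations of the three pions.

Combining the two denominators of $\mathcal K$ with a Feynman parameter gives its average over time directions,
\begin{equation}
\bar{\mathcal K}=-2\alpha\sqrt{\frac y\Delta}\,,\qquad\cot\alpha=\frac{u(s_2-2)-s_1s_3}{2\sqrt{y\Delta}}\,.
\end{equation}
Here $\alpha$ is the interior angle between the sides $l_1$ and $l_3$ of the momentum triangle. Differentiation gives
\begin{align}
{\rm div}\frac{\psi W}{\sqrt\Delta}&=\frac{\zeta(2\psi+u\psi')}{\sqrt\Delta}\,,&W\alpha&=-4\sqrt{\frac\Delta y}\left[\frac{x_3(x_3-1)}{\Lambda_3}+\frac{2y+x_1(s_1-2)}{2\Lambda_1}\right],\notag\\
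(\partial_{s_2}-\partial_{s_1})\,2\sqrt\Delta&=\frac{s_3\zeta}{\sqrt\Delta}\,,&(\partial_{s_2}-\partial_{s_1})\alpha&=-\frac{x_2-x_1\,l_1\!\cdot l_2/l_1^2}{\sqrt{y\Delta}}\,.
\end{align}
We integrate by parts to remove $\alpha$. After relabeling, the square bracket becomes $[y(x-1)+3(y-x)]/(2\Lambda)$, and Eqs.~\eqref{rules} and~\eqref{ibp1} yield
\begin{equation}
\av{\mathcal K\,\zeta\,(2\psi+u\psi')}=-\av{6\psi+4y\psi'},\qquad\av{\mathcal K\,s_3\zeta\,\psi}=-2\av{y\psi}.\label{Kibp}
\end{equation}
In $d$ dimensions $\bar{\mathcal K}$ changes only by a constant factor, since it measures the solid angle of the wedge $\{\sum_jt_jk_j:\ t_1>t_2>t_3\}$. The factor $\Delta^{-\epsilon}$ changes the coefficients in Eq.~\eqref{Kibp} by $\mathcal O(\epsilon)$. The right-hand sides are finite, so the limit $d\to4$ can be taken separately for $\psi=1$ and $\psi=1/u$.

We take $\psi=\frac12+2/u$ in the first identity and $\psi=(3y+4)/u$ in the second. Together with $T_1$, the last two terms of Eq.~\eqref{split} then contribute to $p_2$
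\begin{equation}
\frac12\left(12Z-2\av{\frac{y^2}u}+\av{6y+2-\frac2u+\frac{32}{u^2}}\right)=-\tfrac{82}{15}A+\tfrac{20}7B\,.\label{p2a}
\end{equation}

The term $N_{\rm sym}$ remains. The function $\chi_4$ equals one when $t_2$ lies between $t_1$ and $t_3$, so for a symmetric numerator it can be replaced by $\frac13$. All legs are then static, with propagators $e^{-r}/(4\pi r)$. Removing the pole part replaces $e^{-r}$ by $\cosh r$ in leg 4. Let $S_-$ denote $S_+$ with $e^{+r}$ in that leg. Including the last term of Eq.~\eqref{g4}, the static contribution is
\begin{equation}
\frac{\lambda^4}8\Big(\frac43\,\frac{S_++S_-}2-S_+\Big)=\frac{\lambda^4}{24}(2S_--S_+)\,.
\end{equation}
We return to real units with $M_\pi=1$. Terms in $Y$ that cancel a propagator leave an integrand odd in one momentum, so we may use $Y=-21+12(\q_1+\q_3)\!\cdot\!(\q_2+\q_4)$. This gives
\begin{equation}
S_\pm=-\frac3{(4\pi)^3}\int_0^\infty dr\,\big[(7r^2+32)\Phi_+\Phi_\pm+4r^2\Phi_+'\Phi_\pm'\big],\qquad\Phi_+=\frac{(1+r)^2e^{-2r}}{r^4}\,,\quad\Phi_-=\frac{1-r^2}{r^4}\,.
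\end{equation}
A term $1/r$ arises only when exactly one leg is replaced by its regular part, $-\sinh r/(4\pi r)$. The integrand has the symmetry of the square in any dimension, so these terms enter with the total weight $3\cdot\frac43-4=0$. We may therefore take the finite part at $d=4$:
\begin{align}
-\frac{(4\pi)^3}3(2S_--S_+)=\int_0^\infty\frac{dr}{r^8}\Big[&2e^{-2r}(96+192r+71r^2-82r^3-80r^4-30r^5-7r^6)\notag\\
&-e^{-4r}(96+384r+647r^2+604r^3+346r^4+124r^5+23r^6)\Big].
\end{align}
The finite part of $\int_0^\infty dr\,r^{-n-1}e^{-ar}$ is $(-a)^n(H_n-\gamma_E-\ln a)/n!$, where $H_n$ is the harmonic number. The integral equals $(772+356\ln2)/105$ and contributes $-(386+178\ln2)/105$ to $p_2$. Adding Eq.~\eqref{p2a} completes the derivation of Eqs.~\eqref{main}--\eqref{p}.

\subsection{Checks}

The pole parts of the same integrands determine the double logarithm of $(f/\lambda)^2$. In units of $L^2$, the contributions are:
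\begin{itemize}
\item $12g^4$ from Eq.~\eqref{g6};
\item $-\frac56g^2$ from $V_1^4S_4$, and $-2g^2$ from the pion mass shift in the one-loop term;
\item $\frac32$ from Eq.~\eqref{WT}, and $-\frac{11}3$ from $V_1V_3S_4$ and $V_1^2V_2S_4$;
\item $\frac72$ from tadpoles and the pion wave function, using the known mesonic logarithms~\cite{CGL}.
\end{itemize}
The leading logarithms are thus
\begin{equation}
(f/\lambda)^2=1+4g^2L+\big(12g^4-\tfrac{17}6g^2+\tfrac43\big)L^2 .
\end{equation}
Multiplying by $(M_\pi/M)^3=1-\frac34L+\frac{105}{32}L^2$ gives Eq.~\eqref{b42}, in agreement with $k_7=g^2(-18g^4+\frac{35}4g^2-\frac{443}{64})$ of Ref.~\cite{BV}. With $F_\pi/F=1+L-\frac54L^2$, the double logarithm of $2fF_\pi/g$ is $(4g^4+\frac7{12}g^2-\frac7{12})L^2$, the same as that found for $g_A/g$ in Ref.~\cite{BGGM}.

The relative signs in $\mathcal M$ are tested by the Adler zero: all $\bm a_j$ vanish for $\q_3=0$ and $\nu_3\to0$ with the other two pions on shell. Finally, the remainder of Eq.~\eqref{WT} can be integrated directly in the time representation with Eq.~\eqref{bessel}. It contributes $\frac{114}{25}A+\frac{90}7B$ to $p_1$, and the three-pion moments give the same value.

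\end{document}
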